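# A short proof that determinantal point processes are Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgii and Yoo proved that a determinantal point process whose correlation operator $K$ has norm less than one has a Papangelou intensity, obtained as an almost sure martingale limit. Under an additional continuity hypothesis they identified this limit in terms of $J=K(I-K)^{-1}$. We give a short, self-contained proof of both results. The local intensity is the squared distance from a vector to a subspace, so it is both an infimum and a supremum. These two formulas give monotonicity, convergence for every configuration, and the value of the limit. The continuity hypothesis is not needed, which answers a question of Georgii and Yoo.

## 1. Setting and result

Let $E$ be a locally compact, $\sigma$-compact metric space with a diffuse, locally finite Borel measure $\lambda$. Call a set *bounded* if it is Borel and relatively compact. Let $\mathcal X$ be the space of locally finite subsets of $E$, and $\mathcal X_0$ the space of finite subsets. Write $\xi_\Delta=\xi\cap\Delta$, and let $\mathcal F_\Delta$ be the $\sigma$-algebra generated by the numbers of points in bounded subsets of $\Delta$. The letter $\alpha$ always denotes a finite set.

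Define a measure $L$ on $\mathcal X_0$ by
$$\int F\,dL=\sum_{m\ge0}\frac1{m!}\int_{E^m}F(\{x_1,\dots,x_m\})\,\lambda^{\otimes m}(dx),$$
and let $L_\Delta$ be its restriction to subsets of $\Delta$. Directly from this definition,
$$\int\sum_{\alpha\subset\eta}F(\alpha,\eta\setminus\alpha)\,L(d\eta)=\iint F\,dL\,dL,\qquad \int\prod_{x\in\alpha}z(x)\,L_\Delta(d\alpha)=e^{\int_\Delta z\,d\lambda}.\tag{1}$$

Let $H=L^2(E,\lambda)$, with inner product antilinear in the first argument, and let $P_\Delta$ be multiplication by $1_\Delta$. We make the standing assumption of [GY].

**(H)** $K$ is a self-adjoint operator on $H$ with $K\ge0$ and $\|K\|<1$, and $K_\Delta=P_\Delta KP_\Delta$ is trace class for every bounded $\Delta$.

For any Borel set $\Delta$, put $J_{[\Delta]}=K_\Delta(I-K_\Delta)^{-1}$, and let $J=J_{[E]}$. As in [GY], the kernel of an operator $T$ is always normalised on the diagonal by
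$$\operatorname{Tr}P_\Lambda TP_\Lambda=\int_\Lambda T(x,x)\,\lambda(dx)\qquad(\Lambda\text{ bounded}).$$
Write
$$\rho(\alpha)=\det\big(K(x,y)\big)_{x,y\in\alpha},\qquad D_\Delta(\alpha)=\det\big(J_{[\Delta]}(x,y)\big)_{x,y\in\alpha},$$
where empty determinants equal $1$.

The *determinantal process* $\mu$ is the law of a random $\xi\in\mathcal X$ such that
$$\mathbb E\sum_{\alpha\subset\xi}F(\alpha)=\int F\rho\,dL\tag{2}$$
for all measurable $F\ge0$; see [M, So, ST1]. A function $c$ is a *compound Papangelou intensity* (CPI) of $\mu$ if
$$\mathbb E\sum_{\alpha\subset\xi}F(\alpha,\xi\setminus\alpha)=\int\mathbb E\big[F(\alpha,\xi)\,c(\alpha,\xi)\big]\,L(d\alpha)\tag{3}$$
for all measurable $F\ge0$. Restricted to one-point sets $\alpha$, this is *condition* $(\Sigma_\lambda)$, with Papangelou intensity $c(\{x\},\xi)$. A CPI of the law $\mu_\Delta$ of $\xi_\Delta$ is defined in the same way, using $L_\Delta$.

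Since $\lambda$ is diffuse, pairs with $\alpha\cap\xi\neq\emptyset$ form a null set, and we ignore them. For disjoint finite $\alpha,\xi\subset\Delta$, put
$$c_\Delta(\alpha,\xi)=\frac{D_\Delta(\alpha\cup\xi)}{D_\Delta(\xi)},$$
with value $0$ if the denominator vanishes.

**Theorem.** *Assume* (H). *The kernels can be chosen so that the following statements hold.*

**(a)** *For bounded $\Delta$, the function $c_\Delta$ is a CPI of $\mu_\Delta$. For every Borel $\Delta$, all finite $\xi\subset\eta\subset\Delta$ and all $\alpha\subset\Delta\setminus\eta$,*
$$0\le c_\Delta(\alpha,\eta)\le c_\Delta(\alpha,\xi)\le D_\Delta(\alpha)\le\prod_{x\in\alpha}J_{[\Delta]}(x,x)\le\prod_{x\in\alpha}J(x,x).\tag{4}$$

**(b)** *Let $\Delta_n\uparrow E$ be bounded sets. For every $\xi\in\mathcal X$ and every $\alpha$ disjoint from $\xi$, the following limits exist and are equal:*
$$\lim_{n}c_{\Delta_n}(\alpha,\xi_{\Delta_n})=\lim_{n}c_E(\alpha,\xi_{\Delta_n})=:c_*(\alpha,\xi).$$
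*The function $c_*$ does not depend on $(\Delta_n)$ and is decreasing in $\xi$.*

**(c)** *The function $c_*$ is a CPI of $\mu$. In particular, $\mu$ satisfies $(\Sigma_\lambda)$.*

**(d)** *For bounded $\Lambda$ and measurable $g\ge0$, let $Z_g(\xi)=\int g(\alpha)\,c_*(\alpha,\xi_{\Lambda^c})\,L_\Lambda(d\alpha)$. Almost surely,*
$$\mu(\xi_\Lambda=\emptyset\mid\mathcal F_{\Lambda^c})=\frac1{Z_1}\ge e^{-\operatorname{Tr}P_\Lambda JP_\Lambda}>0,\qquad \mathbb E[g(\xi_\Lambda)\mid\mathcal F_{\Lambda^c}]=\frac{Z_g}{Z_1}.$$
*In particular, the ratio of the second quantity to the first has the decreasing version $Z_g$.*

With any other choice of kernels the same statements hold almost everywhere (Remark 1).

### Previous results and what is new

Georgii and Yoo proved (a) in [GY, Theorem 3.1 and Lemma 4.1]. Their main result [GY, Theorem 3.6] says that the first limit in (b) exists almost everywhere and is a CPI of $\mu$. It includes the positivity and monotonicity assertions of (d).

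They asked when this CPI equals the second limit in (b), which involves only $J$. In [GY, Theorem 3.7] they proved "$\le$" in general, and equality when the second limit is continuous $L\otimes\mu$-almost everywhere. Yoo [Y1, §3.2] conjectured the corresponding Gibbs property for continuous, integrable, translation-invariant kernels $J$ on $\mathbb R^d$. He proved it for finite range, assuming also small intensity if $d\ge2$.

On discrete spaces the identification is due to Shirai and Takahashi [ST2] when $\operatorname{spec}K\subset(0,1)$, and to Yoo [Y2] under weaker nondegeneracy assumptions. Both use a pair of dual variational problems, and our lemma is a relative of that idea. For general $0\le K\le I$, Bufetov, Qiu and Shamov [BQS] showed that the conditional measures are determinantal, with kernels given by limits of operator-valued martingales.

The simplest earlier proof of the continuum theorem that I know is the one in [GY]. The present paper contributes the following.

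* **A simpler proof.** One elementary formula, (7) below, replaces the determinant inequalities, the operator comparison lemmas and the martingale argument of [GY] (Lemmas A.1, A.5, 4.1 and the proof of Theorem 3.6). It also replaces the kernel convergence result (Proposition 4.2) and the weak convergence theorem used for Theorem 3.7. All kernels are written down at once in (6).
* **A stronger conclusion at no extra cost.** Convergence in (b) holds for every configuration, and the two limits agree without any continuity assumption. This answers the question of [GY]. Part (d) is then the Gibbs (DLR) property for the energy $-\log D_E$, as conjectured in [Y1].

Apart from elementary Hilbert space and measure theory, we use only Macchi's classical formula for the local densities, which is also the starting point of [GY]. For completeness it is proved in the appendix.

## 2. Proof of the theorem

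### Step 1. One family of vectors gives all the kernels

Let $R=K^{1/2}$. For bounded $\Lambda$, the operator $P_\Lambda R$ is Hilbert–Schmidt, because $(P_\Lambda R)(P_\Lambda R)^*=K_\Lambda$. Partition $E$ into countably many bounded sets and join the corresponding Hilbert–Schmidt kernels. This gives a measurable map $x\mapsto u_x\in H$ such that, for each $f\in H$,
$$(Rf)(x)=\langle u_x,f\rangle\quad\text{for a.e. }x.$$
We put $u_x=0$ on the null set where the row of the kernel is not square integrable.

For any Borel $\Delta$ we have $0\le RP_\Delta R\le K$. Hence
$$S_\Delta=(I-RP_\Delta R)^{-1/2}$$
is bounded, self-adjoint and invertible. The Neumann series gives
$$P_\Delta RS_\Delta^2RP_\Delta=\sum_{k\ge0}P_\Delta R(RP_\Delta R)^kRP_\Delta=\sum_{k\ge0}K_\Delta^{k+1}=J_{[\Delta]}.\tag{5}$$

For any bounded self-adjoint $S$, the operator $RS^2R$ has the correctly normalised kernel $\langle Su_x,Su_y\rangle$. Indeed,
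$$(RS^2Rf)(x)=\langle RS^2u_x,f\rangle=\int\langle Su_x,Su_y\rangle f(y)\,\lambda(dy),$$
and, since $(RSf)(x)=\langle Su_x,f\rangle$,
$$\operatorname{Tr}P_\Lambda RS^2RP_\Lambda=\|P_\Lambda RS\|_{\rm HS}^2=\int_\Lambda\|Su_x\|^2\,\lambda(dx).$$
This trace is finite for bounded $\Lambda$. By (5) we may therefore choose
$$K(x,y)=\langle u_x,u_y\rangle,\qquad J_{[\Delta]}(x,y)=1_\Delta(x)1_\Delta(y)\,\langle S_\Delta u_x,S_\Delta u_y\rangle.\tag{6}$$

### Step 2. A distance is both an infimum and a supremum

For $\xi\subset E$, let $V_\xi$ be the space of finite linear combinations of the vectors $u_y$, $y\in\xi$. For Borel $\Delta$ and $x\in E$, put
$$d_\Delta(x,\xi)=\operatorname{dist}(S_\Delta u_x,\,S_\Delta V_\xi)^2.$$
Here $\xi$ may be infinite and need not lie in $\Delta$.

**Lemma.** *With $\sup\emptyset=0$,*
$$d_\Delta(x,\xi)=\inf_{v\in V_\xi}\|S_\Delta(u_x-v)\|^2=\sup_{0\ne f\perp V_\xi}\ \frac{|\langle u_x,f\rangle|^2}{\|f\|^2-\int_\Delta|Rf|^2\,d\lambda}.\tag{7}$$
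*Thus $d_\Delta(x,\xi)$ is decreasing in $\xi$ and increasing in $\Delta$. If $\Delta_n\uparrow E$ are Borel sets and $\xi_n\uparrow\xi$, then $d_{\Delta_n}(x,\xi_n)\to d_E(x,\xi)$.*

*Proof.* The infimum is the definition. The distance from a vector $a$ to a subspace $W$ is the norm of the projection of $a$ onto $W^\perp$, so it equals $\sup_{0\ne h\perp W}|\langle a,h\rangle|/\|h\|$. Take $a=S_\Delta u_x$ and $W=S_\Delta V_\xi$, and substitute $f=S_\Delta h$. Then $h\perp W$ means $f\perp V_\xi$, and
$$\langle a,h\rangle=\langle u_x,f\rangle,\qquad \|h\|^2=\langle f,(I-RP_\Delta R)f\rangle=\|f\|^2-\int_\Delta|Rf|^2\,d\lambda .$$
This proves (7), and both monotonicity statements can be read off from the supremum. Therefore
$$d_{\Delta_n}(x,\xi)\ \le\ d_{\Delta_n}(x,\xi_n)\ \le\ d_E(x,\xi_n).$$
The left side increases to $d_E(x,\xi)$ by the supremum formula, since for each $f$ the quotient increases to its value at $\Delta=E$. The right side decreases to $d_E(x,\xi)$ by the infimum formula, since $V_\xi=\bigcup_nV_{\xi_n}$. ∎

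### Step 3. Proof of (4) and (b)

By (6), $D_\Delta$ is a Gram determinant. Adjoining a vector multiplies a Gram determinant by the squared distance from that vector to the span of the others ("volume equals base times height"). Thus, for finite $\xi\subset\Delta$ and $x\in\Delta\setminus\xi$,
$$D_\Delta(\xi\cup\{x\})=d_\Delta(x,\xi)\,D_\Delta(\xi).$$

For any $\xi\in\mathcal X$, let $\chi(\xi)=1$ if the family $(u_y)_{y\in\xi}$ is linearly independent, and $\chi(\xi)=0$ otherwise. Since $S_\Delta$ is invertible, a finite $\xi\subset\Delta$ has $D_\Delta(\xi)>0$ exactly when $\chi(\xi)=1$. Adding the points of $\alpha=\{x_1,\dots,x_k\}$ one at a time gives
$$c_\Delta(\alpha,\xi)=\chi(\xi)\prod_{i=1}^kd_\Delta\big(x_i,\ \xi\cup\{x_1,\dots,x_{i-1}\}\big).\tag{8}$$
It also shows that, even when $D_\Delta(\xi)=0$,
$$D_\Delta(\alpha\cup\xi)=c_\Delta(\alpha,\xi)\,D_\Delta(\xi).\tag{9}$$

Each factor in (8) is nonnegative and decreasing in $\xi$. Moreover $c_\Delta(\alpha,\emptyset)=D_\Delta(\alpha)$, and for $x\in\Delta$,
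$$d_\Delta(x,\xi)\le d_\Delta(x,\emptyset)=J_{[\Delta]}(x,x)\le d_E(x,\emptyset)=J(x,x).$$
This proves (4).

For (b), note that $\alpha\subset\Delta_n$ for large $n$. Also $\chi(\xi_{\Delta_n})\to\chi(\xi)$, because a linear relation involves only finitely many vectors. Apply the lemma to the other factors in (8), once with the sets $\Delta_n$ and once with the constant sequence $E$. Both sequences in (b) converge to
$$c_*(\alpha,\xi)=\chi(\xi)\prod_{i=1}^kd_E\big(x_i,\ \xi\cup\{x_1,\dots,x_{i-1}\}\big).$$
This expression is independent of $(\Delta_n)$ and decreasing in $\xi$, which proves (b). As a pointwise limit, $c_*$ is measurable and at most $\prod_{x\in\alpha}J(x,x)$.

### Step 4. Proof of (a) and (c)

Macchi's formula says that, for bounded $\Delta$, there is a constant $p_\Delta$ such that
$$\mu_\Delta(d\eta)=p_\Delta\,D_\Delta(\eta)\,L_\Delta(d\eta).\tag{10}$$
By (10), (1) and (9),
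$$\begin{aligned}\mathbb E\sum_{\alpha\subset\xi_\Delta}F(\alpha,\xi_\Delta\setminus\alpha)&=p_\Delta\iint F(\alpha,\eta)\,D_\Delta(\alpha\cup\eta)\,L_\Delta(d\eta)\,L_\Delta(d\alpha)\\&=\int\mathbb E\big[F(\alpha,\xi_\Delta)\,c_\Delta(\alpha,\xi_\Delta)\big]\,L_\Delta(d\alpha).\end{aligned}\tag{11}$$
This completes (a).

Now fix $m$ and let $F=1_{A\times B}$, where $A$ is a measurable subset of $\{\alpha:\alpha\subset\Delta_m\}$ and $B\in\mathcal F_{\Delta_m}$. For $\Delta=\Delta_n$ with $n\ge m$, equation (11) reads
$$\mathbb E\sum_{\alpha\subset\xi}F(\alpha,\xi\setminus\alpha)=\int\mathbb E\big[F(\alpha,\xi)\,c_{\Delta_n}(\alpha,\xi_{\Delta_n})\big]\,L_{\Delta_m}(d\alpha).$$
By (4), the expression in brackets is at most $\prod_{x\in\alpha}J(x,x)$, which is $L_{\Delta_m}$-integrable by (1). Part (b) and dominated convergence give (3) for this $F$, with $c=c_*$ and both sides finite.

Both sides of (3) define measures on $\mathcal X_0\times\mathcal X$. As $m$ varies, the rectangles $A\times B$ form a $\pi$-system that generates the product $\sigma$-algebra and contains a sequence increasing to the whole space. So the two measures coincide, which proves (c).

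### Step 5. Proof of (d)

This step is the standard deduction from [MWM], also used in [GY, Remark 2.5]. For $B\in\mathcal F_{\Lambda^c}$, apply (3) to
$$F(\alpha,\xi)=1_{\{\alpha\subset\Lambda\}}\,g(\alpha)\,1_{\{\xi_\Lambda=\emptyset\}}\,1_B(\xi).$$
Only $\alpha=\xi_\Lambda$ contributes on the left, so $\mathbb E[g(\xi_\Lambda)1_B]=\mathbb E[1_{\{\xi_\Lambda=\emptyset\}}Z_g1_B]$. Since $Z_g$ is $\mathcal F_{\Lambda^c}$-measurable,
$$\mathbb E[g(\xi_\Lambda)\mid\mathcal F_{\Lambda^c}]=\mu(\xi_\Lambda=\emptyset\mid\mathcal F_{\Lambda^c})\,Z_g.$$
Taking $g=1$ identifies the first factor on the right as $1/Z_1$. The bound on $c_*$ and (1) give $Z_1\le e^{\operatorname{Tr}P_\Lambda JP_\Lambda}$. Finally, $Z_g$ is decreasing because $c_*$ is. The theorem is proved. ∎

## 3. Two remarks

**Remark 1 (other choices of kernels).** Two normalised kernels of the same operator agree $\lambda^{\otimes2}$-almost everywhere, and $\lambda$-almost everywhere on the diagonal. Their determinants therefore agree outside an $L$-null set $N\subset\mathcal X_0$. By (2), almost surely no finite $\zeta\subset\xi$ lies in $N$. By (2) and (1),
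$$\int\mathbb E\sum_{\zeta\subset\xi\text{ finite}}1_N(\alpha\cup\zeta)\,L(d\alpha)=\int_N\sum_{\zeta\subset\eta}\rho(\zeta)\,L(d\eta)=0.$$
So changing the kernels changes the two sequences in (b) only on an $L\otimes\mu$-null set.

**Remark 2 (the continuity hypothesis can fail).** Let $E=\mathbb R$ with Lebesgue measure, and let
$$K(x,y)=p\,\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad 0<p<1.$$
This is the thinned sine process. We can take $u_x=p^{-1/2}K(\cdot,x)$, whose Fourier transform is a constant multiple of $e^{-ixt}1_{(-\pi,\pi)}(t)$.

Suppose $\xi$ contains all but finitely many points of $\frac12\mathbb Z$. Take a function in $L^2(-\pi,\pi)$ orthogonal to all $e^{-iyt}$, $y\in\xi$, and extend it by zero to $(-2\pi,2\pi)$. The extension is a trigonometric polynomial that vanishes on an interval, so it is zero. Hence $u_x\in\overline{V_\xi}$ and $c_*(\{x\},\xi)=0$ for every $x$.

Such configurations are dense in the vague topology, so $c_*(\{x\},\cdot)$ is discontinuous wherever it is positive. By (2) and (3), $\mathbb E\,c_*(\{x\},\xi)=p$ for almost every $x$. The discontinuities therefore have positive measure. The identification in [GY, Theorem 3.7] does not apply to this process, whereas the theorem above does.

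## Appendix. Proof of Macchi's formula

Formula (10) is classical [M, So, ST1] and is quoted without proof in [GY]. We derive it from (2) by Fredholm's row expansion.

Fix a bounded $\Delta$, and write $S=S_\Delta$ and $T=RP_\Delta R$. Then $(I-T)S^2=I$, and
$$\langle Tf,g\rangle=\int_\Delta\langle f,u_y\rangle\langle u_y,g\rangle\,\lambda(dy).\tag{12}$$
For $k$-tuples $a,b$ of vectors in $H$, put $G(a;b)=\det(\langle a_i,b_j\rangle)$ and
$$M_k(a;b)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Delta^m}G(a,u_{y_1},\dots,u_{y_m};\,b,u_{y_1},\dots,u_{y_m})\,\lambda^{\otimes m}(dy).$$
All sums and integrals below converge absolutely, by Hadamard's bound $|G(a;b)|\le\prod_i\|a_i\|\|b_i\|$ and because $\int_\Delta\|u_y\|^2\,\lambda(dy)<\infty$.

For bounded measurable $F$, inclusion–exclusion gives
$$F(\xi_\Delta)=\sum_{\gamma\subset\xi_\Delta}\ \sum_{\alpha\subset\gamma}(-1)^{|\gamma\setminus\alpha|}F(\alpha).$$
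Take expectations and use (2) and (1). This shows that $\mu_\Delta$ has the $L_\Delta$-density
$$\alpha\longmapsto\int(-1)^{|\beta|}\rho(\alpha\cup\beta)\,L_\Delta(d\beta)=M_{|\alpha|}(u_\alpha;u_\alpha),\qquad u_\alpha=(u_x)_{x\in\alpha}.$$

To compute $M_k$ for $k\ge1$, expand each determinant along its first row. Let $a'$ be $a$ without $a_1$, and let $b^{(j)}$ be $b$ without $b_j$. In the minor belonging to the column of $u_{y_l}$, move the row of $u_{y_l}$ to the top. That column then contributes
$$-\langle a_1,u_{y_l}\rangle\,G(u_{y_l},a',\hat u;\ b,\hat u),\qquad \hat u=(u_{y_i})_{i\ne l}.$$
By (12), its integral over $y_l$ is $-G(Ta_1,a',\hat u;\,b,\hat u)$. There are $m$ such columns, so summing over $m$ gives
$$M_k(a;b)=\sum_{j=1}^k(-1)^{j-1}\langle a_1,b_j\rangle\,M_{k-1}(a';b^{(j)})+M_k(Ta_1,a';b).$$
Replace $a_1$ by $S^2a_1$ and move the last term to the left:
$$M_k(a;b)=\sum_{j=1}^k(-1)^{j-1}\langle Sa_1,Sb_j\rangle\,M_{k-1}(a';b^{(j)}).$$
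By induction, $M_k(a;b)=M_0\det(\langle Sa_i,Sb_j\rangle)$. By (6), the density of $\mu_\Delta$ is therefore $M_0D_\Delta$, which is (10). ∎
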